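\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\title{\bf Unique completion of low rank matrices\\ with highly connected patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pattern of a partially filled matrix is the bipartite graph whose edges are the positions of the known entries. A pattern is uniquely completable in rank $d$ if these entries distinguish each generic matrix of rank $d$ from all other matrices of rank at most $d$.

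We prove that every $2d^2$-connected bipartite graph is uniquely completable in rank $d$, and that it stays so when any $d^2-1$ of its edges are deleted. For every $d\geq 2$ the constant $2d^2$ is best possible, even for the weaker property of finite completability, also known as $d$-birigidity. The best previous bound was $O(d^3)$. We obtain the same sharp connectivity bound for symmetric and skew-symmetric matrices, provided that the pattern cannot be made bipartite by deleting a few vertices. One step of the proofs resembles an idea of Jord\'an and Vill\'anyi on weakly globally linked pairs in bar-and-joint frameworks.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a bipartite graph with vertex classes $R$ and $C$, and let $M$ be a matrix of rank $d$ with rows indexed by $R$ and columns indexed by $C$. We regard the entries $M_{uv}$, $uv\in E$, as known, and call $G$ the {\it pattern}. A {\it completion} of $M$ is a complex matrix of rank at most $d$ that has the same known entries. The matrix $M$ is {\it generic} if every polynomial over $\Q$ that vanishes at $M$ vanishes at all $R\times C$ matrices of rank at most $d$. We say that $G$ is {\it finitely completable in rank $d$} if each generic matrix of rank $d$ has finitely many completions, and {\it uniquely completable in rank $d$} if each has just one. Almost all real matrices of rank $d$ are generic, so the known entries of a uniquely completable pattern determine almost all of them.

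Singer and Cucuringu \cite{SC} pointed out that these two properties are analogous to the rigidity and global rigidity of generic frameworks. Their theory was developed further in \cite{JJT,KTT}. Finite completability in rank $d$ coincides with the $(d,d)$-rigidity, or {\it $d$-birigidity}, of Kalai, Nevo and Novik \cite{KNN}. For $d=1$ both properties hold precisely when $G$ is connected. For $d=2$ a combinatorial description of finite completability is due to Bernstein \cite{Ber}. For larger $d$ no good characterization is known, and one looks for sufficient conditions instead.

For frameworks the classical condition of this kind is high connectivity. Lov\'asz and Yemini \cite{LY} proved that $6$-connected graphs are rigid in the plane, and conjectured that $d(d+1)$-connectivity suffices in $\R^d$. Vill\'anyi \cite{Vil} confirmed this, even for global rigidity. Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV} then showed that $k_d$-connected bipartite graphs are finitely, and also uniquely, completable in rank $d$ for some $k_d=O(d^3)$. As far as we know this is the best bound to date. A construction in the style of \cite{LY} shows that $k_d\geq 2d^2$ for $d\geq 2$. To the best of our recollection $2d^2$ is the value conjectured in \cite{GJJV}, and we claim no credit for the guess or for the construction.

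In this paper we determine the optimal constant. Our main result (Theorem \ref{thm:rect}) states that every $2d^2$-connected bipartite graph is uniquely completable in rank $d$. This remains true after the deletion of $d^2-1$ arbitrary edges, and finite completability survives the deletion of $d^2$ edges.

The pattern of a symmetric or skew-symmetric matrix need not be bipartite. For such patterns the conditions in \cite{GJJV} require minimum degree about $|V|/2$. Connectivity alone cannot suffice, since a bipartite pattern leaves the two diagonal blocks undetermined. We show that for $2d^2$-connected patterns, being close to bipartite is the only obstruction (Theorem \ref{thm:sym}).

Related arguments appear in the work of Jord\'an and Vill\'anyi \cite{JV} on weakly globally linked pairs. A rigid subgraph has finitely many equivalent realizations. They show that a suitably placed vertex outside the subgraph can rule out the unwanted ones, since each of these restricts the feasible positions of that vertex. They also replace parts of the graph by cliques on their vertices of attachment. Both ideas have analogues in our setting. In matrix completion the feasible positions lie in a hyperplane, so every local disagreement between two realizations lowers their joint transcendence degree by one. We add up these losses along a random ordering of the vertices. Random orderings were used in this way, for the rank of the rigidity matroid, in \cite{Vil}; see also \cite{GJJV,JJV}.

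The difficulty specific to matrices is that a bipartite graph has no large cliques. In \cite{Vil} a vertex whose neighbours are pairwise linked can be deleted without harming connectivity, and this fails here. We replace cliques by {\it bodies}, each carrying an element of $\GL_d$. A second counting lemma shows that the $d^2$ parameters of a body are paid for by its $2d^2$ vertices of attachment, however the bodies overlap.

Section \ref{sec:pre} sets up a common notation for the three kinds of matrices. Section \ref{sec:coh} contains the local estimates. In Section \ref{sec:struct} we combine them into a structure theorem for equivalent realizations of a highly connected graph. The completability theorems and the extremal examples are in Section \ref{sec:main}, and Section \ref{sec:conc} has some remarks on algorithms and open questions. The proofs use only standard linear algebra and field theory.

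\section{Preliminaries}\label{sec:pre}

Throughout the paper $d\geq 2$. We write $x_+=\max\{x,0\}$, and $N(v)$ for the set of neighbours of a vertex $v$. Graphs are simple, except that the pattern of a symmetric matrix may have loops, which stand for known diagonal entries. Loops are ignored when we speak of connectivity.

\subsection{Realizations}

We fix a non-degenerate bilinear form $\langle x,y\rangle=x^TJy$ on $\C^d$. For rectangular and symmetric matrices $J$ is the identity. For skew-symmetric matrices $d$ is even and $J$ is the standard symplectic matrix. Put
\[
D=\binom{d+1}{2}\ \text{ if $J$ is symmetric},\qquad D=\binom{d}{2}\ \text{ if $J$ is skew-symmetric}.
\]
Thus $D$ is the dimension of the space of bilinear forms with the same symmetry as $J$.

For $g\in\GL_d=\GL_d(\C)$ let $g^\dagger=J^{-1}(g^T)^{-1}J$. Then
\begin{equation}\label{eq:dagger}
\langle gx,g^\dagger y\rangle=\langle g^\dagger x,gy\rangle=\langle x,y\rangle\qquad\text{for all }x,y\in\C^d.
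\end{equation}
We have $(g^\dagger)^\dagger=g$, and the entries of $g$ and of $g^\dagger$ generate the same field. The matrix $g$ is an {\it isometry} if $g=g^\dagger$.

A {\it realization} of a graph $G=(V,E)$ is a map $p:V\to\C^d$. It is {\it generic} if its $d|V|$ coordinates are algebraically independent over $\Q$. In that case any $d$ of the vectors $p(v)$ are linearly independent. Two realizations $p,q$ are {\it equivalent} if $\langle p(u),p(v)\rangle=\langle q(u),q(v)\rangle$ for all $uv\in E$.

Let $M(p)$ be the matrix with entries $\langle p(u),p(v)\rangle$. Here $(u,v)$ ranges over $R\times C$ in the rectangular case, and over $V\times V$ in the other two cases. The matrices $M(p)$ form the variety $\M$ of all matrices of rank at most $d$ of the given kind. It is irreducible and defined over $\Q$. If there are at least $d$ rows and columns, then
\[
\dim\M=d|V|-d^2\quad\text{or}\quad \dim\M=d|V|-d^2+D,
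\]
in the rectangular case and in the other two cases, respectively. Generic matrices, completions, and finite and unique completability are defined in all three cases as in the Introduction, using the members of $\M$. If $p$ is generic, then so is $M(p)$.

\subsection{Transcendence degree}

For a subfield $L\subset\C$ and a finite list $x$ of numbers, $\td(x/L)$ is the transcendence degree of $L(x)$ over $L$, and $\td(x)=\td(x/\Q)$. Transcendence degree is additive in towers. If $x\in\C^m$ satisfies $j$ linear equations over $L$ whose linear parts are independent, then $\td(x/L)\leq m-j$. A matrix $M\in\M$ is generic if and only if $\td(M)=\dim \M$.

Two generic members of $\M$ satisfy the same polynomial equations over $\Q$, so some automorphism of $\C$ maps one to the other. Hence completability can be tested on a single generic matrix.

\begin{lemma}\label{lem:aut}
Let $M\in\M$ be generic and let $K$ be the field generated by its known entries.\\
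(a) If $\td(M/K)=0$, then $M$ has finitely many completions.\\
(b) If $\td(M/K)>0$, then $M$ has infinitely many completions. Moreover, for every countable field $L\subset\C$ there is a $\sigma\in\Aut(\C/K)$ with $\td(\sigma(M)/L)>0$.\\
(c) If $\sigma(M)=M$ for all $\sigma\in\Aut(\C/K)$, then $M$ is its only completion.
\end{lemma}

\begin{proof}
By the remark above, the generic completions of $M$ are the matrices $\sigma(M)$, $\sigma\in\Aut(\C/K)$. Suppose that $\td(M/K)=0$. Then $K$ has transcendence degree $\dim\M$, so every completion is generic. As $M$ has finitely many conjugates over $K$, we get (a).

An entry of $M$ that is transcendental over $K$ can be mapped to any number transcendental over $K$ by an element of $\Aut(\C/K)$. This gives (b). Under the hypothesis of (c) we have $\td(M/K)=0$ by (b). So all completions are generic, and therefore equal to $M$.
\end{proof}

\section{Properties of coherent sets}\label{sec:coh}

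In this section $p$ and $q$ are two equivalent generic realizations of a simple graph $G=(V,E)$. For $g\in\GL_d$ let
\[
X_g=\{v\in V: q(v)=gp(v)\}.
\]
A set of vertices is {\it coherent} if it is contained in some $X_g$, and {\it incoherent} otherwise.

We say that a field $L\subset\C$ {\it contains} a vertex $v$ if it contains the coordinates of $p(v)$ and $q(v)$, and that it contains a matrix if it contains its entries. The {\it excess} of $v$ over $L$ is
\[
\ex_L(v)=\td(p(v),q(v)/L)-d.
\]

\begin{lemma}\label{lem:basic}
(a) A set $S$ of $d$ vertices lies in $X_g$ for exactly one $g\in \GL_d$. Every field that contains $S$ contains this $g$.\\
(b) If $v$ has at least $d$ neighbours in $X_g$, then $v\in X_{g^\dagger}$.
\end{lemma}

\begin{proof}
Part (a) holds because $p(S)$ and $q(S)$ are bases of $\C^d$. For $w\in N(v)\cap X_g$, equivalence and (\ref{eq:dagger}) give $\langle q(w),q(v)-g^\dagger p(v)\rangle=0$. These vectors $q(w)$ span $\C^d$, which proves (b).
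\end{proof}

\begin{lemma}\label{lem:drop}
Let $v\in X_g$ and suppose that $L$ contains $g$. Then $\ex_L(v)\leq 0$. Furthermore, $\ex_L(v)\leq -1$ if one of the following holds:\\
(i) $L$ contains a neighbour $w$ of $v$ with $w\notin X_{g^\dagger}$;\\
(ii) $L$ contains a matrix $h\neq g$ with $v\in X_h$.
\end{lemma}

\begin{proof}
Since $q(v)=gp(v)$, we have $\ex_L(v)=\td(p(v)/L)-d\leq 0$. It remains to find a non-trivial linear equation over $L$ for $p(v)$. In case (i) the edge $vw$ gives
\[
\langle p(v),\,(g^\dagger)^{-1}q(w)-p(w)\rangle=0,
\]
and the second argument is non-zero. In case (ii) we have $(g-h)p(v)=0$.
\end{proof}

\begin{lemma}\label{lem:nbr}
Suppose that $L$ contains a set $S\subseteq N(v)$. Then $\ex_L(v)\leq (d-|S|)_+$. If $S$ is incoherent, then $\ex_L(v)\leq -1$.
\end{lemma}

\begin{proof}
The edges from $v$ to $S$ impose $\min\{|S|,d\}$ independent linear equations on $q(v)$ over $L(p(v))$. This gives the first bound.

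If $S$ is incoherent, then $|S|>d$. By Lemma \ref{lem:basic}(a), some $d$ vertices of $S$ lie in a set $X_g$ such that $L$ contains $g$. Then $v\in X_{g^\dagger}$ by Lemma \ref{lem:basic}(b), and some $w\in S$ is not in $X_g$. Now apply Lemma \ref{lem:drop}(i) to $g^\dagger$.
\end{proof}

Lemma \ref{lem:nbr} resembles the idea behind \cite[Corollary 4.2 and Lemma 4.6]{JV}. Suppose that $G-v$ leaves only finitely many possibilities for $q|_S$, up to a change of basis. After such a change $q|_S$ is algebraic over the coordinates of $p|_{V-v}$. The generic vector $p(v)$ then satisfies no equation over these numbers, and so $S$ must be coherent. Related arguments show that vertex-redundancy implies uniqueness, both for frameworks \cite{Tan} and for matrices \cite{JJT}. The advantage of the lemma is that it needs no finiteness assumption.

The last lemma of this section measures how far a few vertices determine $g$. For integers $i,j\geq 0$ put
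\[
\varphi(i,j)=(d-i)_+(d-j)_+.
\]

\begin{lemma}\label{lem:body}
Suppose that $L$ contains $i$ vertices of $X_g$ and $j$ vertices of $X_{g^\dagger}$.\\
(a) We have $\td(g/L)\leq\varphi(i,j)$. If $\varphi(i,j)=0$, then $L$ contains $g$.\\
(b) For every $v\in X_g$ we have $\ex_L(v)\leq\varphi(i,j)-\varphi(i+1,j)$.
\end{lemma}

\begin{proof}
If $i\geq d$ or $j\geq d$, then $L$ contains $g$ by Lemma \ref{lem:basic}(a), and (b) follows from Lemma \ref{lem:drop}.

Suppose that $i,j<d$, and let $S\subseteq X_g$ and $T\subseteq X_{g^\dagger}$ be the given sets. The matrix $g$ solves the linear system
\[
gp(u)=q(u)\quad (u\in S),\qquad \langle gx,q(w)\rangle=\langle x,p(w)\rangle\quad (w\in T,\ x\in\Q^d)
\]
over $L$. The solutions of the homogeneous system are the linear maps that vanish on $p(S)$ and have image orthogonal to $q(T)$. They form a space of dimension $(d-i)(d-j)$, which gives (a).

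By (\ref{eq:dagger}) we have $\langle q(v),q(w)\rangle=\langle p(v),p(w)\rangle$ for all $w\in T$, whether or not $vw$ is an edge. Hence $\ex_L(v)\leq d-j=\varphi(i,j)-\varphi(i+1,j)$.
\end{proof}

\section{Equivalent realizations of highly connected graphs}\label{sec:struct}

We shall adjoin the vertices to $\Q$ one by one, in a partly random order, and bound the expected sum of their excesses. The two lemmas below provide the required averages.

\subsection{The first counting lemma}

This lemma adapts a computation from \cite{Vil}. We keep the notation of Section \ref{sec:coh}. For $S\subseteq V$ let $e(S)=(d-|S|)_+$ if $S$ is coherent, and $e(S)=-1$ otherwise.

\begin{lemma}\label{lem:count1}
Let $v$ be a vertex of degree $n\geq d^2$ such that $N(v)$ is incoherent. Let $S$ be the set of neighbours that precede $v$ in a uniformly random ordering of $V$. Then $\E\, e(S)\leq \frac12$. If $n\geq 2d^2$, then $\E\, e(S)\leq 0$.
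\end{lemma}

\begin{proof}
We first show that for $d+2\leq j\leq n$ at most $\binom{n-1}{j}$ of the $j$-subsets of $N(v)$ are coherent. Fix $x\in N(v)$. We map each coherent $j$-set $T\subseteq N(v)$ to a $j$-subset of $N(v)-x$. If $x\notin T$, then we map $T$ to itself. If $x\in T\subseteq X_g$, then we choose some $y\in N(v)-X_g$ and map $T$ to $T-x+y$. The latter set is incoherent by Lemma \ref{lem:basic}(a), so it is not an image of the first kind.

Suppose that two different sets have the same image $U$ of the second kind. Then $U-y$ and $U-y'$ are coherent for two different vertices $y,y'\in U$. These sets share $j-2\geq d$ vertices, so $U$ is coherent, a contradiction. Thus the map is injective.

The size of $S$ is uniform on $\{0,\dots,n\}$, and given its size, $S$ is a uniformly random subset of $N(v)$. By the above, $S$ is incoherent with probability at least $j/n$ when $|S|=j\geq d+2$. Hence
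\[
\E\, e(S)\leq\frac1{n+1}\Big(\frac{d(d+1)}2-\sum_{j=d+2}^n\frac jn\Big)=\frac{\psi-1}{2},\quad\text{where}\quad \psi=\frac{d(d+1)}{n+1}+\frac{(d+1)(d+2)}{n(n+1)}.
\]
Since $d(d+1)\leq \frac32d^2$ and $(d+1)(d+2)\leq 3d^2$, we have $\psi\leq\frac{3d^2}{2n}\cdot\frac{n+2}{n+1}$. This is at most $\frac95$ for $n\geq d^2\geq 4$, and at most $\frac56$ for $n\geq 2d^2\geq 8$.
\end{proof}

\subsection{The second counting lemma}

Consider a uniformly random ordering of $a$ red and $b$ blue elements. If $v$ is preceded by $i$ red and $j$ blue elements, then let
\[
\ell(v)=\begin{cases}\varphi(i,j)-\varphi(i+1,j)&\text{if $v$ is red},\\ \varphi(i,j)-\varphi(i,j+1)&\text{if $v$ is blue}.\end{cases}
\]
Thus $\ell(v)$ is a non-negative integer, and it is zero exactly when $\varphi(i,j)=0$. Put $c(v)=\ell(v)$ if $\ell(v)>0$, and $c(v)=-1$ otherwise.

\begin{lemma}\label{lem:count2}
We have
\[
\sum_v\big(\E\, c(v)\big)_+ +2\varphi(a,b)\leq (2d^2-a-b)_+.
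\]
\end{lemma}

\begin{proof}
Let $\lambda_1$ be the expected sum of $\ell$ over the red elements, and let $\nu_1$ be the expected number of red elements with $\ell>0$. Define $\lambda_2,\nu_2$ in the same way for the blue elements. Then $\nu_1\leq \lambda_1$, $\nu_2\leq\lambda_2$ and $\nu_1\leq d$. By telescoping,
\[
\lambda_1+\lambda_2+\varphi(a,b)=d^2.
\]
The expected sums of $c$ over the two colour classes are $\gamma_1=\lambda_1+\nu_1-a$ and $\gamma_2=\lambda_2+\nu_2-b$. Elements of the same colour have the same expectation, so the left-hand side of the inequality equals $(\gamma_1)_++(\gamma_2)_++2\varphi(a,b)$. If $\gamma_1,\gamma_2\geq 0$, then this is at most
\[
2\lambda_1+2\lambda_2+2\varphi(a,b)-a-b=2d^2-a-b.
\]

So by symmetry we may assume that $\gamma_2<0$. Then $\ell$ vanishes somewhere in some ordering, and hence $\varphi(a,b)=0$. If $\gamma_1\leq 0$, then we are done. Suppose that $\gamma_1>0$. We need $\gamma_1\leq 2d^2-a-b$. Since $\lambda_1+\nu_1\leq d^2+d-\lambda_2$, it suffices to prove that
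\begin{equation}\label{eq:goal}
b\leq d^2-d+\lambda_2.
\end{equation}

The number $j$ of blue elements before a given red element is uniform on $\{0,\dots,b\}$, and this red element has $\ell\leq (d-j)_+$. Therefore
\[
a<\lambda_1+\nu_1\leq \frac{a}{b+1}\sum_{j=0}^{d-1}(d-j+1)=\frac{a}{b+1}\cdot\frac{d(d+3)}2,
\]
and so $b\leq\frac{d(d+3)}2-2$. For $d\geq 4$ this is at most $d^2-d$, and (\ref{eq:goal}) follows. For $d\leq 3$ only the cases $(d,b)=(3,7)$ and $(d,b)=(2,3)$ remain, and in both we have to show that $\lambda_2\geq 1$. Note that $a<\lambda_1+\nu_1\leq d^2+d$.
\medskip

\noindent{\bf Case 1:} $d=3$, $b=7$ and $a\leq 11$. A blue element in the first position has $\ell=3$. Hence $\lambda_2\geq 3\cdot\frac7{18}>1$.
\medskip

\noindent{\bf Case 2:} $d=2$, $b=3$ and $a\leq 5$. The first blue element has $\ell=2$ if it is in the first position, and $\ell=1$ if it is in the second. So $\lambda_2$ is at least the probability that the first element is blue plus the probability that at least one of the first two is blue. Hence $\lambda_2\geq\frac38+\big(1-\frac{5\cdot4}{8\cdot 7}\big)=\frac{57}{56}>1$.
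\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:struct}
Let $G_0$ be a $2d^2$-connected simple graph on vertex set $V$, let $F$ be a set of at most $d^2$ of its edges, and let $p,q$ be equivalent generic realizations of $G=G_0-F$. If $\td(p,q)>d|V|+|F|$, then $V=X_g\cup X_{g^\dagger}$ for some $g\in\GL_d$.
\end{theorem}

\begin{proof}
We assume that there is no such $g$, and show that $\td(p,q)\leq d|V|+|F|$. Neighbourhoods are taken in $G$ unless we say otherwise. Let $f(v)$ be the number of edges of $F$ at $v$. Then
\begin{equation}\label{eq:deg}
|N(v)|\geq 2d^2-f(v)\geq d^2\qquad\text{for all }v\in V.
\end{equation}

A {\it body} is a set $B=\{g,g^\dagger\}$, possibly a singleton, such that $N(z)\subseteq X_g$ for some vertex $z$. We fix one such vertex $z_B$ and put $V(B)=X_g\cup X_{g^\dagger}$. By Lemma \ref{lem:basic} we have $z_B\in V(B)$, and different bodies have different vertices $z_B$. In particular, there are finitely many bodies. Different bodies have no matrix in common, and $V(B)\neq V$ for each of them by our assumption.

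A vertex is {\it free}, {\it private} or a {\it pin} according as it lies in $V(B)$ for no body, exactly one body, or at least two bodies $B$. If $v$ is free, then $N(v)$ is incoherent by Lemma \ref{lem:basic}(b). A private vertex of $B$ is
\begin{itemize}
\item {\it inner} if all its neighbours in $G_0$ lie in $V(B)$,
\item {\it active} if it has a neighbour in $G$ outside $V(B)$,
\item {\it damaged} otherwise.
\end{itemize}
Every damaged vertex $v$ has $f(v)\geq 1$. The neighbours of an inner vertex lie in its body. Consequently, no neighbour of a free vertex is inner, and if $v$ is a private vertex of $B$, then no neighbour of $v$ outside $V(B)$ is inner.

Let $t_B$, $s_B$ and $r_B$ be the numbers of pins, active vertices and damaged vertices in $V(B)$. Let $P_B$ consist of $z_B$ and the private vertices of $B$. The sets $P_B$ are pairwise disjoint and contain no free vertex. We claim that
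\begin{equation}\label{eq:attach}
2d^2-t_B-s_B\leq\sum_{v\in P_B}f(v).
\end{equation}
If $B$ has inner vertices, then the other vertices of $V(B)$ separate them from $V-V(B)$ in $G_0$. Thus $t_B+s_B+r_B\geq 2d^2$, and (\ref{eq:attach}) follows. If $B$ has no inner vertex, then
\[
t_B+s_B+r_B=|V(B)|\geq |N(z_B)|+1\geq 2d^2+1-f(z_B).
\]
Since $r_B\leq 1+\sum_{v\in P_B-z_B}f(v)$, we again obtain (\ref{eq:attach}).

Now choose a uniformly random ordering $\prec$ of $V$. Starting from $\Q$, we adjoin
\begin{enumerate}
\item the pins, in the order $\prec$;
\item the matrices of all bodies;
\item the free, active and damaged vertices, in the order $\prec$;
\item the inner vertices.
\end{enumerate}
The {\it cost} of a vertex is its excess over the field generated before it. The cost of a body is the increase in transcendence degree when its matrices are adjoined. The final field is $\Q(p,q)$, so the total cost equals $\td(p,q)-d|V|$ for every choice of $\prec$. We bound its expectation.
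\medskip

\noindent{\bf Steps 1 and 2.} For each body $B=\{g,g^\dagger\}$, colour a pin of $V(B)$ red if it lies in $X_g$, and blue otherwise. The colour of a pin may depend on the body. The ordering $\prec$ induces a uniformly random ordering of these $t_B$ pins. Let $\ell_B$ and $c_B$ be the corresponding functions from Lemma \ref{lem:count2}.

For each pin $v$ fix two bodies $B,B'$ that contain it. By Lemma \ref{lem:body}(b), the cost of $v$ is at most $\min\{\ell_B(v),\ell_{B'}(v)\}$. If both numbers are zero, then by Lemma \ref{lem:body}(a) the current field contains the matrices of $B$ and $B'$. In this case the cost is at most $-1$ by Lemma \ref{lem:drop}(ii). It follows that the cost of $v$ is always at most $\frac12(c_B(v)+c_{B'}(v))$. Indeed, if exactly one of the two numbers is zero, then the cost is at most zero and this average is non-negative. So the expected cost of $v$ is at most
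\[
\frac12\sum_{B:\,v\in V(B)}\big(\E\, c_B(v)\big)_+.
\]
A body with $a$ red and $b$ blue pins has cost at most $\varphi(a,b)$ by Lemma \ref{lem:body}(a). Hence, by Lemma \ref{lem:count2}, the expected total cost of the first two steps is at most
\[
\frac12\sum_B(2d^2-t_B)_+.
\]

\noindent{\bf Steps 3 and 4.} From now on the field contains the matrices of all bodies. So every private vertex has cost at most zero by Lemma \ref{lem:drop}.

Let $v$ be an active vertex of $B$, and fix a neighbour $w\notin V(B)$ of $v$. Since $w$ is not inner, it is adjoined before $v$ whenever $w\prec v$. In that case $v$ has cost at most $-1$ by Lemma \ref{lem:drop}(i). So the expected cost of $v$ is at most $-\frac12$.

Let $v$ be a free vertex and let $S=\{w\in N(v):w\prec v\}$. No vertex of $S$ is inner, so all of $S$ is adjoined before $v$. By Lemma \ref{lem:nbr} the cost of $v$ is at most $e(S)$. By (\ref{eq:deg}) and Lemma \ref{lem:count1}, its expected cost is at most $f(v)/2$.
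\medskip

Adding these bounds and using (\ref{eq:attach}) we obtain
\[
\td(p,q)-d|V|\leq\frac12\sum_B\big((2d^2-t_B)_+-s_B\big)+\frac12\sum_{v\text{ free}}f(v)\leq\frac12\sum_{v\in V}f(v)=|F|,
\]
as required.
\end{proof}

\section{Completability of highly connected graphs}\label{sec:main}

To apply Theorem \ref{thm:struct} we have to understand the edges with both ends in $X_g$ or both ends in $X_{g^\dagger}$. Unless $g$ is an isometry, they can be covered by a few vertices.

\begin{lemma}\label{lem:cover}
Let $p,q$ be equivalent realizations of $G=(V,E)$, with $p$ generic. Suppose that $V$ is partitioned into sets $V^+$ and $V^-$ so that $q=gp$ on $V^+$ and $q=g^\dagger p$ on $V^-$, where $g\in\GL_d$ is not an isometry. Then there is a set $Z\subseteq V$ that meets every edge and loop induced by $V^+$ or by $V^-$, and satisfies
\[
|Z|\leq D-\td(M(q)/\Q(p)).
\]
\end{lemma}

\begin{proof}
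Let $H=(g^\dagger)^{-1}g$. Then $H\neq I$, and by (\ref{eq:dagger})
\[
\langle gx,gy\rangle=\langle x,Hy\rangle,\qquad \langle g^\dagger x,g^\dagger y\rangle=\langle x,H^{-1}y\rangle.
\]
The first identity shows that $JH$ has the same symmetry as $J$, so $\td(H)\leq D$. Together with (\ref{eq:dagger}), the two identities also show that the entries of $M(q)$ lie in $\Q(p,H)$.

Adjoin the vectors $p(v)$ to $\Q(H)$ in an arbitrary order. Let $Z$ be the set of vertices at which the transcendence degree grows by less than $d$. Then
\[
d|V|+\td(M(q)/\Q(p))\leq\td(p,H)\leq D+d|V|-|Z|,
\]
which is the stated bound.

Consider an edge $uv$ induced by $V^+$, where $u$ comes before $v$. Equivalence gives $\langle p(v),(H-I)p(u)\rangle=0$. If $(H-I)p(u)=0$, then $u\in Z$. Otherwise $p(v)$ satisfies a non-trivial linear equation over the earlier field, and $v\in Z$. Loops occur only in the symmetric case. A loop at $v\in V^+$ makes $p(v)$ a zero of the non-zero quadratic form $\langle x,(H-I)x\rangle$, so $v\in Z$. For $V^-$ the same argument works with $H^{-1}$ in place of $H$.
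\end{proof}

\subsection{Rectangular matrices}

\begin{theorem}\label{thm:rect}
Let $G_0$ be a $2d^2$-connected bipartite graph and let $F$ be a set of its edges.\\
(a) If $|F|\leq d^2-1$, then $G_0-F$ is uniquely completable in rank $d$.\\
(b) If $|F|\leq d^2$, then $G_0-F$ is finitely completable in rank $d$.\\
In particular, every $2d^2$-connected bipartite graph is uniquely completable in rank $d$.
\end{theorem}

\begin{proof}
Let $G=G_0-F$, where $|F|\leq d^2$, and let $R,C$ be its vertex classes. We first prove that for equivalent generic realizations $p,q$ of $G$,
\begin{equation}\label{eq:claim}
\td(p,q)>d|V|+|F|\quad\text{implies}\quad M(q)=M(p).
\end{equation}
Take the matrix $g$ given by Theorem \ref{thm:struct}. If it is an isometry, then $M(q)=M(p)$. Otherwise apply Lemma \ref{lem:cover} with $V^+=X_g$ and $V^-=V-X_g$, and let $Z$ be the resulting set. Since $|Z|+|F|\leq D+d^2<2d^2$, the graph $G-Z$ is connected, and so its bipartition is unique. After interchanging $g$ and $g^\dagger$, if necessary, we have $R-Z\subseteq X_g$ and $C-Z\subseteq X_{g^\dagger}$.

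Each vertex of $Z$ has at least $d^2-(D-1)=\binom d2+1\geq d$ neighbours outside $Z$. Thus Lemma \ref{lem:basic}(b) gives $R\subseteq X_g$ and $C\subseteq X_{g^\dagger}$. Now (\ref{eq:claim}) follows from (\ref{eq:dagger}).

Let $p$ be a generic realization, let $M=M(p)$, and let $K$ be the field generated by the known entries of $M$. Consider any $\sigma\in\Aut(\C/K)$. Choose a matrix $h$ whose $d^2$ entries are algebraically independent over $\Q(p,\sigma(p))$, and put
\[
q=h\,\sigma(p)\ \text{ on }R,\qquad q=h^\dagger\sigma(p)\ \text{ on }C.
\]
The coordinates of $\sigma(p)$ are algebraically independent over $\Q(h)$, so $q$ is generic. We have $M(q)=\sigma(M)$, so $q$ is equivalent to $p$. The matrix $h$ can be recovered from $q$ and $\sigma(p)$, whence $\td(q/\Q(p,\sigma(p)))=d^2$. Since $\Q(p,\sigma(M))$ is a subfield of both $\Q(p,q)$ and $\Q(p,\sigma(p))$, it follows that
\begin{equation}\label{eq:lower}
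\td(p,q)\geq d|V|+\td(\sigma(M)/\Q(p))+d^2.
\end{equation}

If $|F|\leq d^2-1$, then (\ref{eq:claim}) and (\ref{eq:lower}) give $\sigma(M)=M$ for every $\sigma$. So (a) follows from Lemma \ref{lem:aut}(c).

Suppose that $|F|\leq d^2$ and $M$ has infinitely many completions. By Lemma \ref{lem:aut} we can choose $\sigma$ so that $\td(\sigma(M)/\Q(p))\geq 1$. Then (\ref{eq:claim}) and (\ref{eq:lower}) again give $\sigma(M)=M$. This is impossible, because the entries of $M$ lie in $\Q(p)$. Hence (b) holds.
\end{proof}

\subsection{Symmetric and skew-symmetric matrices}

Let $\tau(G)$ be the smallest number of vertices whose deletion from $G$ leaves a bipartite graph without loops. Recall that $D=\binom{d+1}2$ in the symmetric case, and that $d$ is even and $D=\binom d2$ in the skew-symmetric case.

\begin{theorem}\label{thm:sym}
Let $G$ be a $2d^2$-connected graph, regarded as the pattern of a symmetric or of a skew-symmetric matrix.\\
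(a) If $\tau(G)\geq D+1$, then $G$ is uniquely completable in rank $d$.\\
(b) If $\tau(G)\geq D$, then $G$ is finitely completable in rank $d$.
\end{theorem}

\begin{proof}
Let $p$ be generic, and define $M$ and $K$ as in the previous proof. Suppose that $\sigma(M)\neq M$ for some $\sigma\in\Aut(\C/K)$. Let $t$ be transcendental over $\Q(p,\sigma(p))$, and let $h$ be an isometry with entries in $\Q(t)$, not all of them rational. We can take a rotation of a coordinate plane in the symmetric case, and a transvection in the skew-symmetric case.

Then $q=h\,\sigma(p)$ is generic and $M(q)=\sigma(M)$, so $q$ is equivalent to $p$. Moreover, $\td(q/\Q(p,\sigma(p)))=1$, and hence $\td(p,q)>d|V|$. Apply Theorem \ref{thm:struct}, with $F=\emptyset$, to $G$ with its loops removed. We obtain $V=X_g\cup X_{g^\dagger}$, where $g$ is not an isometry since $M(q)\neq M$. Lemma \ref{lem:cover} now gives
\[
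\tau(G)\leq D-\td(\sigma(M)/\Q(p)).
\]
If $\tau(G)\geq D+1$, then no such $\sigma$ exists, and (a) follows from Lemma \ref{lem:aut}(c). If $M$ has infinitely many completions, then by Lemma \ref{lem:aut} we can choose $\sigma$ with $\td(\sigma(M)/\Q(p))\geq 1$. This forces $\tau(G)\leq D-1$, which proves (b).
\end{proof}

\subsection{Extremal examples}

The graphs in the next proof are the bipartite version of the examples in \cite{LY}.

\begin{proposition}\label{prop:sharp}
The connectivity $2d^2$ cannot be lowered in either part of Theorem \ref{thm:rect} or Theorem \ref{thm:sym}, even when $F=\emptyset$. The bound $|F|\leq d^2$ in Theorem \ref{thm:rect}(b) cannot be raised.
\end{proposition}

\begin{proof}
Let $k\geq d$. Replace each vertex of $K_{k,k}$ by a separate copy of $K_{k,k}$, called a {\it block}. Replace each original edge by an edge that joins a row vertex in one of the two corresponding blocks to a column vertex in the other. We can choose these $k^2$ {\it connecting edges} to be pairwise disjoint. Call the resulting bipartite graph $G_k$.

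Deleting fewer than $k$ vertices leaves each block non-empty and connected, and destroys fewer than $k$ connecting edges. As $K_{k,k}$ is $k$-edge-connected, $G_k$ is $k$-connected.

Let $F$ be a set of connecting edges. There are $2k$ blocks, and the entries in each have transcendence degree at most $2kd-d^2$. So the known entries of $G_k-F$ have transcendence degree at most
\[
2k(2kd-d^2)+k^2-|F|=d|V|-k(2d^2-k)-|F|.
\]
This is less than $d|V|-d^2$ when $k=2d^2-1$ and $F=\emptyset$, and also when $k=2d^2$ and $|F|=d^2+1$. In both cases there are infinitely many completions by Lemma \ref{lem:aut}(b).

For Theorem \ref{thm:sym} take $k=2d^2-1$ and turn one block into a complete graph. Then $\tau\geq 2k-2>D$. The above bound and $\dim\M$ both increase by $D$, so the graph is not finitely completable.
\end{proof}

\begin{proposition}\label{prop:tau}
The bound on $\tau(G)$ in Theorem \ref{thm:sym}(b) is best possible. In the symmetric case, so is the bound in Theorem \ref{thm:sym}(a).
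\end{proposition}

\begin{proof}
Start with $K_{n,n}$, where $n\geq 2d^2$, and let $R,C$ be its classes. Adding $D-1$ disjoint edges inside $R$ gives a graph with $\tau=D-1$. Its known entries have transcendence degree at most $d|V|-d^2+D-1<\dim\M$, so it is not finitely completable.

In the symmetric case add instead loops at $D-1$ vertices of $R$ and at one vertex $w\in C$. Then $\tau=D$. Let $p$ be real and generic. There is a non-zero symmetric matrix $N$ with $p(u)^TNp(u)=0$ at the $D-1$ looped vertices $u\in R$, whose entries lie in the field generated by these vectors $p(u)$. As $D-1\geq d$, the matrix $N$ is indefinite. Hence $I+tN$ is positive definite on a bounded open interval of values $t$.

Since $p(w)$ is generic over the entries of $N$, the function $p(w)^T(I+tN)^{-1}p(w)$ tends to $+\infty$ at both ends of this interval and has non-zero derivative at $t=0$. So it takes the value $p(w)^Tp(w)$ at some $t\neq 0$ in the interval. Write $I+tN=g^Tg$, and put $q=gp$ on $R$ and $q=g^\dagger p$ on $C$. Then $M(q)$ is a completion of $M(p)$, and the two matrices differ on $R\times R$.
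\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Algorithmic aspects}

The connectivity hypothesis can be checked in deterministic polynomial time by network flows. For fixed $d$ the hypotheses on $\tau(G)$ can be checked in polynomial time by trying all sets of at most $D$ vertices. Every $k$-connected graph has a $k$-connected spanning subgraph with at most $k|V|$ edges, which can be found in linear time \cite{NI}. So from a $2d^2$-connected bipartite pattern we can select, in linear time, at most $2d^2|V|$ entries that determine every generic matrix of rank $d$.

In the uniquely completable cases we showed that $M$ is fixed by $\Aut(\C/K)$. Thus each missing entry is a rational function of the known ones. The proof gives no efficient way to evaluate these functions, and it says nothing about non-generic matrices or noisy entries.

\subsection{Open questions}

We have not decided whether Theorem \ref{thm:rect}(a) can fail for $|F|=d^2$, or whether the bound $D+1$ in Theorem \ref{thm:sym}(a) is needed for skew-symmetric matrices. It would also be interesting to find the optimal connectivity bound for the $(a,b)$-rigidity of \cite{KNN} with $a\neq b$, and a counterpart of Theorem \ref{thm:rect} for tensors of low rank.

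\end{document}
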